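# Pinchoff by surface diffusion: a short proof without computer assistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wheeler recently proved that embedded dumbbells and tori can pinch off self-similarly under surface diffusion, and that this behaviour is stable in finite codimension. He constructs the self-similar profile by interval arithmetic, and glues it in using a Fredholm theory for the linearised operator. We prove the same theorem without either. The profile comes from a shooting argument based on one Sturm comparison and one monotone quantity. The gluing uses a compact operator, Schauder estimates and a contraction.

## 1. Introduction

A surface in $\mathbb R^3$ moves by *surface diffusion* if its velocity is $-(\Delta H)\nu$, where $H=(\kappa_1+\kappa_2)/2$. For a surface of revolution with radius $r(z,t)$, this is the Nichols–Mullins equation [8]

$$
r_t=\mathcal F[r]:=\frac1{2r}\Big(\frac{rK_z}{\sqrt{1+r_z^2}}\Big)_z,\qquad
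K=\frac1{r\sqrt{1+r_z^2}}-\frac{r_{zz}}{(1+r_z^2)^{3/2}}.\tag{1}
$$

Wong, Miksis, Voorhees and Davis [14] and Bernoff, Bertozzi and Witelski [1] numerically found self-similar solutions of (1) with conical ends. Wheeler [13] gave a computer-assisted construction of one such solution. He used it to prove that closed embedded surfaces can pinch off in finite time [13, Theorem 1.2]. To my knowledge, his is the only previous proof.

### Results

We translate time so that the singularity occurs at $t=0$.

**Theorem 1.** *There are $\mu>0$, $\alpha>2/\sqrt{21}$ and a smooth even function $U\ge1$, with $U(0)=1$ and $U''(0)>0$, such that*

$$R(z,t)=a\,U(z/a),\qquad a=(4\mu|t|)^{1/4},$$

*solves (1) for $t<0$. The function $R$ extends smoothly to $\{t\le0\}\setminus\{(0,0)\}$, with $R(z,0)=\alpha|z|$. In particular, $U(\zeta)=\alpha|\zeta|+O(|\zeta|^{-3})$.*

We call an object *symmetric* if it is invariant under rotations about the $z$-axis and under $z\mapsto-z$. Following [13], a *terminal surface* is a compact symmetric surface $\Sigma_0$ that equals the double cone $r=\alpha|z|$ near the origin, is smoothly embedded elsewhere, and has one of two types.

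- **Dumbbell type:** $\Sigma_0\setminus\{0\}$ consists of two discs, lying in $\{z>0\}$ and $\{z<0\}$.
- **Torus type:** $\Sigma_0\setminus\{0\}$ is an annulus disjoint from the axis.

We identify surfaces near a given smooth one with their height functions, as in §4. Put $\ell=(z^4+|t|)^{1/4}$.

**Theorem 2.** *There are $\beta>1$ and an integer $N$ with the following property. Let $\Sigma_0$ be a terminal surface of dumbbell (respectively torus) type. Let $A_0>0$ be sufficiently small, and put $T=A_0^4/(4\mu)$.*

*Among the symmetric embedded $C^{4,1/2}$ spheres (respectively tori) with waist radius $A_0$ and enclosed volume $\operatorname{Vol}(\Sigma_0)$, there is a smooth submanifold $\mathcal M$ of codimension $N$, containing an infinite-dimensional family of smooth surfaces. The flow starting at time $-T$ from any member of $\mathcal M$ has these properties.*

*(a) It is symmetric and embedded for $t<0$, and converges smoothly away from the origin as $t\uparrow0$. For a dumbbell, the limiting lobes meet only at the origin and both poles remain smooth. For a torus, the collapsing waist closes the central hole.*

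*(b) Near the origin it is a graph $r(z,t)$ with a strict local minimum $A(t)=r(0,t)$. For $t\ge -T/2$ and every $j\geq 0$, we have $|\partial_z^j(r-R)|\le C_j\ell^{\beta-j}$. Hence curvature blows up at the origin, and*

$$
A(t)\sim(4\mu|t|)^{1/4},\qquad \frac{r(A(t)\zeta,t)}{A(t)}\to U(\zeta)\ \text{ in }C^\infty_{\rm loc},\qquad \lim_{z\to0}\frac{r(z,0)}{|z|}=\alpha .
$$

*(c) If two members of $\mathcal M$ are at $C^{4,1/2}$ distance $d$, their necks satisfy*

$$|\partial_z^jr(z,t)-\partial_z^j\tilde r(z,\tilde t)|\le C_j\,d\,\ell^{\beta-j}\qquad(t,\tilde t\ge -T/2).$$

*This holds both at equal times, $\tilde t=t$, and at equal waist radii, $\tilde A(\tilde t)=A(t)$. Thus the rescaled necks approach each other at rate $A^{\beta-1}$ on compact sets.*

Theorem 2 contains every assertion of [13, Theorem 1.2]. No result of [13] is used in its proof.

### What is new

1. **The profile is constructed by hand (§2).** This replaces the Volterra construction of the tail in [13], its 16,384 interval boxes and its 400 validated integration steps. The framework is Ważewski's principle [12]. The new ingredients are Lemmas 3 and 4.
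2. **The linear theory reduces to a compact operator (§3).** With an exponential weight, the map "evolve, then rescale" is Hilbert–Schmidt. This removes the WKB analysis, essential spectrum, resolvent bounds and adjoint modes of [13].
3. **The nonlinear problem is one contraction (§4).** We work in physical time with a fixed transversal field. There is no modulation, and no conversion between radial and normal heights.

From [13] I keep the ideas of a first-order reference surface, compactly supported control functions and a bump that adjusts the volume. Conical shrinkers were earlier realised in closed flows by Stolarski [11] and Lee–Zhao [6]. Iterating "evolve, then rescale" is the renormalisation method of [2]. A gluing scheme with the same outline as ours appears for Calabi flow in [9], where the profile is computer-certified. It too splits the spectrum of a time-one map, upgrades to weighted Hölder bounds, and patches with cutoffs.

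I do not reprove the other results of [13], such as its numerical enclosures, its dependence on the cap and its criterion for general flows. Nor do I prove that $U$ is the profile certified there, which the main theorem does not require. Of the numerically known slopes $1.037,\ 0.299,\ 0.184,\dots$ [1, 3], only the first exceeds $2/\sqrt{21}$.

### Classical tools

Write $|\cdot|_{k}$ for the parabolic Hölder norm of $C^{k,k/4}$. As usual, $|u|_{9/2}$ includes the time seminorm of exponent $(9/2-j)/4$ of $\nabla^ju$, for $1\le j\le4$. Let $P$ be a linear, uniformly parabolic operator of order four. We use three facts from [10] and [5, Chapter 9].

**(P1) Schauder estimates.** Suppose the coefficients are bounded in $|\cdot|_{1/2}$ on a cylinder $Q$, and $Q'\subset Q$ stays away from the lateral boundary. Then

$$|u|_{9/2,Q'}\le C\big(|Pu|_{1/2,Q}+\sup\nolimits_Q|u|+|u_0|_{9/2}\big),$$

where $u_0$ is the initial value. The constant stays bounded as the time interval shrinks. The last term can be dropped if $Q'$ also stays a fixed distance from the initial time. On a closed surface the Cauchy problem is uniquely solvable, and the estimate holds without $\sup|u|$. Applying these estimates repeatedly to difference quotients gives higher regularity, which we call *bootstrapping*.

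**(P2) Interior $L^p$ estimates.** In one space dimension, suppose the leading coefficient is uniformly continuous and the others are bounded. Then bounds on $u$ and $Pu$ give interior $W^{4,1}_p$ bounds for all $p<\infty$. Hence they give interior $|\cdot|_{1/2}$ bounds on $u,\dots,u_{zzz}$.

**(P3) Fundamental solution.** On $\mathbb R\times[t_0,t_1]$, suppose the coefficients and all their derivatives are bounded. Then $P$ has a fundamental solution with

$$|\Gamma(z,t;y,t')|\le C(t-t')^{-1/4}\exp\big(-c|z-y|^{4/3}(t-t')^{-1/3}\big).$$

For locally Hölder data of polynomial growth, Duhamel's formula gives the unique solution of polynomial growth.

## 2. The profile

### 2.1 The shooting system

Parametrise the meridian by $\sigma$, with arclength element $r\,d\sigma$, and let $\theta$ be its angle with the axis. In this section a dot means $d/d\sigma$, and $S=\sin\theta$, $C=\cos\theta$. Consider

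$$
\dot r=rS,\quad \dot z=rC,\quad \dot\theta=m,\quad \dot m=W-SC,\quad \dot V=r^2p,\tag{2}
$$

where $p=rC-zS$ and $W=\lambda rV$. The initial data are $(r,z,\theta,m,V)=(1,0,0,\gamma,0)$. The parameters lie in the quadrilateral

$$D=\{(\gamma,\lambda):\ \tfrac1{20}\le\gamma\le1,\ 0\le\lambda\le\gamma\}.$$

Solutions exist for all $\sigma$, since $|\dot r|,|\dot z|\le r$. They are analytic in $(\gamma,\lambda,\sigma)$, with $r$ even and $z$ odd in $\sigma$. Put $q=rS+zC$, $w=z/r$ and $K=(C-m)/r$. Then

$$
\dot p=-qm,\quad \dot q=r+pm,\quad \dot w=\frac pr,\quad \dot V=r^3\dot w,\quad \dot K=-\lambda V,\quad (rC)^{\cdot}=r^2SK.\tag{3}
$$

Where $C>0$ the meridian is a graph $r=U(z)$, and $K$ is the quantity in (1). Moreover

$$\mathcal F[U]=\frac{\ddot K}{2r^2C}=-\frac{\lambda p}{2C}=-\frac\lambda2(U-zU').$$

For $\lambda>0$, this says that $R$ solves (1) with $\mu=\lambda/2$.

We shall use the following observation twice.

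> $(*)$ If $V\ge0$ and $0<\theta<\pi/2$ on $(0,\sigma)$, and $\theta(\sigma)=\pi/2$, then $m(\sigma)>0$ and $\lambda>0$.

Indeed, $rC$ has dropped from $1$ to $0$ and $K$ is nonincreasing. So (3) gives $K(\sigma)<0\le K(0)$.

### 2.2 The convex stage

**Lemma 3.** *Suppose $p\ge0$, $m\ge0$ and $\dot m\le0$ on $[0,\sigma_1]$. Then on $(0,\sigma_1]$ we have $0<\theta<\pi/2$ and $0<V<r^3w$, and $-\dot m/z$ is strictly decreasing. If also $p(\sigma_1)=0$, then $S(\sigma_1)>2/5$ and $\gamma>1/20$.*

*Proof.* Clearly $\theta>0$ and $V>0$. At a first point with $\theta=\pi/2$, $(*)$ would give $\dot m=W>0$. So $\theta<\pi/2$.

Since $(r^3w-V)^\cdot=3r^3wS>0$, we have $V<r^3w$. By (3), $W/z=\lambda V/w$ is therefore nondecreasing. Also $dS/dz=m/r$ is nonincreasing, and lies below its initial value for $\sigma>0$. So $S/z$ is strictly decreasing. Hence so is

$$-\dot m/z=C\,S/z-W/z.$$

Now let $p(\sigma_1)=0$, and give values at $\sigma_1$ the subscript $1$. Thus $r_1=z_1\tan\theta_1$. Put $\zeta=z/z_1$ and $y=S-S_1\zeta$. Then $y>0$ for $0<\zeta<1$, and $y$ vanishes at both ends. Since $W\le\zeta W_1\le\zeta S_1C_1\le\zeta S_1C$, we have $\dot m\le-Cy$. Therefore

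$$y_{\zeta\zeta}=z_1^2\,\frac{\dot m-Sm}{r^2C}\le-\frac{z_1^2}{r^2}\,y .$$

Suppose $S_1\le2/5$, so that $1/C_1<9/8$. Integrating $dr/dz=\tan\theta\ge S_1\zeta$ back from $z_1$ gives

$$\frac r{z_1}\le S_1\Big(\frac98-\frac{1-\zeta^2}2\Big)\le\frac{1+\zeta^2}4 .$$

So $y_{\zeta\zeta}+16(1+\zeta^2)^{-2}y\le0$. The function $\omega=\sqrt{1+\zeta^2}\,\sin(4\arctan\zeta)$ is positive on $(0,1)$, vanishes at both ends, and solves $\omega_{\zeta\zeta}+15(1+\zeta^2)^{-2}\omega=0$. Multiplying the inequality by $\omega$ and integrating by parts gives

$$\int_0^1 \frac{y\,\omega}{(1+\zeta^2)^{2}}\,d\zeta\le0,$$

a contradiction. Thus $S_1>2/5$.

Finally, $w\le w_1=\cot\theta_1<5/2$ and $S\le\theta\le\gamma\sigma$. Using $C\ge1-S$, we get $\dot w=C-wS\ge1-\frac72\gamma\sigma$. Since $\gamma\sigma_1>2/5$, we may integrate up to $\sigma=2/(7\gamma)$. This gives $1/(7\gamma)<5/2$, so $\gamma>1/20$. ∎

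### 2.3 A monotone quantity

Write $(z,r)=\rho(\cos\phi,\sin\phi)$ with $0<\phi<\pi$, and put

$$s=\sin\phi,\qquad c=\cos\phi,\qquad \psi=\theta-\phi,\qquad x=\sin\psi .$$

Then $p=-\rho x$, $q=\rho\cos\psi$, $\dot\rho=sq$ and $\dot\phi=sx$. Define

$$
E=m(W-sC)+G-\tfrac12s(S^2-s^2),\qquad G=\lambda r^3(\rho-q)\ge0 .\tag{4}
$$

Note that **$E=m\dot m$ when $\theta=\phi$.** The model for $E$ is the quantity $y'y''+\frac12y^2-fy$, which is nondecreasing along nonnegative solutions of $y'''+y=f$ when $f'\le0$. Here $-p$ plays the role of $y$.

**Lemma 4.** *Wherever $\phi\le\theta\le\pi/2$ and $s\ge2/5$,*

$$r\,(E/r)^\cdot=\dot E-SE\ge s^3c\,x .$$

*Proof.* By (2) and (3), $\dot W=SW+\lambda r^3p$ and $\dot G=(3S-s)G-\lambda r^3pm$. Also $\dot s=scx$. With $\mathcal D=\frac d{d\sigma}-S$, we get

$$
\begin{aligned}
\mathcal D(mW+G)&=\dot mW+(2S-s)G,\\
\mathcal D(-msC)&=-\dot m\,sC+sSm^2-scCxm+sSCm,\\
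\mathcal D\big(-\tfrac12s(S^2-s^2)\big)&=-sSCm+\tfrac12s(S^2-s^2)(S-cx)+s^3cx .
\end{aligned}
$$

Add these, using the identities

$$W-sC=\dot m+C(S-s),\qquad S-cx=s\cos\psi,\qquad (S^2-s^2)\cos\psi=x(SC+sc).$$

The result is

$$
\begin{aligned}
\mathcal DE={}&\big[\dot m^2+C(S-s)\dot m\big]+\big[sSm^2-scCxm\big]\\
&+(2S-s)G+\tfrac12s^2x(SC+sc)+s^3cx .
\end{aligned}
$$

From $S=s\cos\psi+cx$ and $s=S\cos\psi-Cx$ we get $Cx\le S-s\le cx$. Completing squares, the two brackets sum to at least $-\Lambda$, where

$$
\Lambda=\frac{C^2}4\Big((S-s)^2+\frac sS\,c^2x^2\Big)\le\frac{cx}4\,C\Big(1-\frac sS\Big)(SC+sc).
$$

It therefore suffices to show that $C(1-s/S)\le2s^2$, that is, $SC\le sC+2s^2S$. Since $8s^3>\frac12\ge SC$, the AM–GM inequality gives

$$sC+2s^2S\ge\sqrt{8s^3SC}\ge SC.\qquad∎$$

### 2.4 Shooting

The function $n=-\dot m/\sigma$ is analytic, with $n(0)=\gamma-\lambda$. Let $\Omega$ be the set of $(\gamma,\lambda,\sigma)\in D\times[0,\infty)$ at which one of the following holds:

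$$
\text{(I)}\quad p\ge0,\ m>0,\ n>0;\qquad\qquad \text{(II)}\quad p<0,\ V>0,\ C>0,\ E<0 .
$$

Let $\sigma_*(\gamma,\lambda)=\inf\{\sigma\geq 0:(\gamma,\lambda,\sigma)\notin\Omega\}$ be the exit time. It is zero exactly when $\lambda=\gamma$. Let $\sigma_1\in(0,\infty]$ be the first zero of $p$.

Lemma 3 applies up to $\min(\sigma_1,\sigma_*)$. If $\sigma_1<\sigma_*$, then $\dot p(\sigma_1)=-qm<0$. After that, while $p<0$ and $\sigma\le\sigma_*$, the angle $\phi$ increases, and $\phi<\theta<\pi/2$ by $(*)$. A first return to $p=0$ has $m\le0$, so it lies outside $\Omega$. Thus (II) holds on $(\sigma_1,\sigma_*)$, and

$$
0<\theta<\tfrac\pi2,\ \ V\ge0\ \text{ on }(0,\sigma_*],\qquad \arcsin\tfrac25<\phi\le\theta\ \text{ on }[\sigma_1,\sigma_*].\tag{5}
$$

**Lemma 5.** *If $\sigma_*$ is finite on $D$, then it is continuous, and the exit points are not in $\Omega$.*

*Proof.* Every point of $\Omega$ with $\sigma\le\sigma_*$ is interior to $\Omega$, relative to $D\times[0,\infty)$. This is clear unless $p=0$. In that case $\sigma=\sigma_1$, and it holds because $V>0$, $C>0$ and $E=m\dot m<0$. So exit points are not in $\Omega$, and $\sigma_*$ is lower semicontinuous.

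For upper semicontinuity, it suffices to show that a trajectory cannot remain in $\overline\Omega$ on an interval $J=(\sigma_*,\sigma_*+\varepsilon)$. Suppose it does. By analyticity, we may shrink $J$ so that $p$ has a strict sign on it. In each case we show that the exit point lies in $\Omega$, which is a contradiction.

*Case $p>0$ on $J$.* Then $m\ge0\ge\dot m$ on $J$, and $\dot p=-qm\le0$ gives $p(\sigma_*)>0$. So $\sigma_*<\sigma_1$, and Lemma 3 applies from $0$ to beyond $\sigma_*$. The function $-\dot m/z$ is nonnegative and strictly decreasing, with limit $n(0)$ at $0$. Hence $n>0$ there. Then $m$ is nonnegative and strictly decreasing, so $m(\sigma_*)>0$. Thus (I) holds at $\sigma_*$.

*Case $p<0$ on $J$.* Then $V\ge0\ge E$ on $J$. Just after $\sigma_*$, the function $V$ strictly decreases, and $E/r$ strictly increases by (5) and Lemma 4. So $V>0>E$ at $\sigma_*$. If $p(\sigma_*)<0$, then (II) holds there. If $p(\sigma_*)=0$, then $\dot p\le0$ gives $m\ge0$, and $m\dot m=E<0$ gives (I). ∎

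**Proposition 6.** *There is a parameter in $D$ with $\sigma_*=\infty$.*

*Proof.* Suppose not. In this proof all quantities are evaluated at $\sigma_*$, and so are continuous on $D$. This includes

$$\Phi=W/S-rK,$$

where $W/S$ takes its limiting value $\lambda/\gamma$ at $\sigma=0$. On the side $\lambda=\gamma$ we have $\Phi=\gamma>0$. On the side $\lambda=0$ we have $\Phi=-r(1-\gamma)\le0$. Split the zero set of $\Phi$ into

$$Z_+=\{\Phi=0,\ p\ge0\},\qquad Z_-=\{\Phi=0,\ p<0\}.$$

On both sets, $\sigma_*>0$ and $\dot m+Sm=S\Phi=0$.

*$W>0$ on $Z_+$.* Otherwise $W=K=0$, so $m=C>0$ and $\dot m=-SC<0$. Then (I) would hold at the exit point.

*$Z_+$ misses the side $\gamma=1$.* On that side $K\le0$, so $\Phi=0$ forces $W=0$.

*$Z_-$ misses the side $\gamma=1/20$.* By Lemma 3, $p$ does not reach zero there.

*$Z_-$ is closed.* Otherwise a sequence in $Z_-$ converges to a point of $Z_+$ with $p=0$. Along it $\psi\to0^+$, while $s$ and $c$ stay away from zero by (5). Since $\dot m=-Sm$,

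$$E=-Sm^2+mC(S-s)+G-\tfrac12s(S^2-s^2)\le-s^2c\,\psi+O(\psi^2).$$

Here we completed the square in $m$ and used $G=O(\psi^2)$. So eventually $E<0$, and the only condition in (II) that can fail is $V>0$. Hence $W=0$ at the limit point, which is impossible on $Z_+$.

The set $Z_+$ is closed as well. By Urysohn's lemma there is a continuous function $\Psi$ on $D$, equal to $-1$ on $Z_+\cup\{\gamma=1/20\}$ and to $1$ on $Z_-\cup\{\gamma=1\}$. Now $\Phi$ has opposite weak signs on one pair of opposite sides of $D$, and $\Psi$ has opposite signs on the other pair. By the Poincaré–Miranda theorem [7], they have a common zero. But $\Psi=\pm1$ wherever $\Phi=0$. ∎

### 2.5 Proof of Theorem 1

Take a trajectory with $\sigma_*=\infty$. For $\sigma\geq 1$, $S$ has a positive lower bound, so $r\to\infty$. We have $K\ge0$, since otherwise (3) would make $rC$ negative.

If $\lambda=0$, then $K$ is constant and $rC=1+K(r^2-1)/2$, which forces $K=0$. The trajectory is then the catenoid $r=\cosh\sigma$, $z=\sigma$. There $p=1-\sigma\tanh\sigma$, so $V\to-\infty$, contrary to (5). Thus $\lambda>0$. Condition (I) cannot hold forever, because then $W=\lambda rV\to\infty$. So $\sigma_1<\infty$, and (II) holds on $(\sigma_1,\infty)$.

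On that interval $w$ decreases, and (3) gives $0<V\le V_1-r_1^3(w_1-w)$. Hence $w>w_1-V_1/r_1^3$, which is positive by Lemma 3. So $r/z$ increases to a finite limit $\alpha$, and $\alpha>2/\sqrt{21}$ by (5).

Next, $K\ge0$ gives $m\le C$, and $(r(C+m))^\cdot=rW\ge0$ gives $m\ge-C$. Therefore $E<0$ implies

$$\lambda r^3\rho(1-\cos\psi)=G\le W+2=O(r).$$

So $\psi=O(r^{-3/2})$, $p\to0$ and $\tan\theta\to\alpha$. The meridian is thus an entire even graph $U\ge1$, with $U''(0)=\gamma>0$. As $\zeta\to\infty$,

$$U/\zeta\to\alpha,\qquad U'\to\alpha,\qquad U-\zeta U'=\frac pC\to0,\qquad U''=\frac m{rC^3}=O(1/\zeta).$$

Put $\mu=\lambda/2$. On $[\frac12,3]\times[-2,0)$, these bounds show that $R$, $1/R$, $R_z$ and $R_{zz}$ are bounded, and that $R_t=O(|t|^{-3/4})$. So $R$ is Hölder in $t$, and by interpolation so is $R_z$. Equation (1) has the form

$$R_t=-\tfrac12(1+R_z^2)^{-2}R_{zzzz}+b_1(R,R_z,R_{zz})R_{zzz}+b_0(R,R_z,R_{zz}),$$

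with $b_0,b_1$ smooth for $R>0$. By (P2), (P1) and bootstrapping, all derivatives of $R$ are bounded on $[1,2]\times[-1,0)$. Homogeneity and evenness give the smooth extension. The expansion of $U$ follows from $U(\zeta)=\zeta R(1,-1/(4\mu\zeta^4))$ for $\zeta>0$. ∎

## 3. The linearised equation on the line

From now on $c$ and $C$ denote positive constants. Let

$$P=\partial_t-D\mathcal F[R]=\partial_t-\sum_{j=0}^4a_j\partial_z^j .$$

By Theorem 1, the $a_j$ are smooth on $\{t\le0\}\setminus\{(0,0)\}$, and $a_4\le-c$. They satisfy $a_j(\kappa z,\kappa^4t)=\kappa^{j-4}a_j(z,t)$ for $\kappa>0$.

To each $(z_0,t_0)\in\mathbb R\times[-T,0)$, with $\ell_0=\ell(z_0,t_0)$, attach the box

$$Q=\{|z-z_0|\le\ell_0/4,\ \ \max(-T,t_0-\ell_0^4)\le t\le t_0\}.$$

Let $|\cdot|^*_{k,Q}$ be the Hölder norm in the rescaled variables $(z/\ell_0,t/\ell_0^4)$. On $Q$, and on the box of twice its width and depth, $\ell$ and $R$ are comparable to $\ell_0$. In the rescaled variables, $R/\ell_0$ and the coefficients of $\ell_0^4P$ have uniformly bounded derivatives of each order there.

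Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of functions, even in $z$, with norms

$$\|u\|_{\mathcal X}=\sup_Q\ell_0^{-\beta}|u|^*_{9/2,Q},\qquad \|f\|_{\mathcal Y}=\sup_Q\ell_0^{4-\beta}|f|^*_{1/2,Q}.$$

**Proposition 7.** *For each $\beta>1$ outside a discrete set, there is a finite-dimensional space $F\subset C_c^\infty(\mathbb R\setminus\{0\})$ of even functions with the following property. For every $T>0$, the operator $P:\mathcal X\to\mathcal Y$ has a linear right inverse, bounded independently of $T$, whose values at $t=-T$ lie in $F_T=\{g(\cdot/T^{1/4}):g\in F\}$.*

*Proof.* By scaling we may take $T=1$. Then (P3) applies on $[-1,t']$ for every $t'<0$.

*Step 1: a compact operator.* Let $\mathcal H$ be the space of even functions in $L^2(e^{-2|z|}dz)$, and put

$$(\mathcal Tg)(z)=\int\Gamma(z/2,-\tfrac1{16};y,-1)\,g(y)\,dy .$$

This operator is Hilbert–Schmidt on $\mathcal H$, because

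$$e^{-|z|}\,|\Gamma(z/2,-\tfrac1{16};y,-1)|\,e^{|y|}\le Ce^{-|z|/2}\exp(-c|z/2-y|^{4/3})$$

is square integrable. Hence, for $\beta$ outside a discrete set, $\mathcal A=2^\beta\mathcal T$ has no spectrum on the unit circle.

The spectral projection $\Pi$ for the spectrum outside the circle is real and has finite rank. The powers of $\mathcal A$ on $\ker\Pi$, and of $\mathcal A^{-1}$ on $\operatorname{ran}\Pi$, decay geometrically. Even functions in $C_c^\infty(\mathbb R\setminus\{0\})$ are dense in $\mathcal H$. So we can choose a space $F$ of them that $\Pi$ maps isomorphically onto $\operatorname{ran}\Pi$.

*Step 2: the initial value.* Given $f\in\mathcal Y$ and $g\in F$, solve $Pu=f$ with $u(\cdot,-1)=g$ by (P3). The functions

$$u_n(z,t)=2^{n\beta}u(2^{-n}z,16^{-n}t)$$

satisfy $|Pu_n|\le\|f\|_{\mathcal Y}\,\ell^{\beta-4}$. By Duhamel's formula, the functions $x_n=u_n(\cdot,-1)$ obey

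$$x_{n+1}=\mathcal Ax_n+y_n,\qquad \|y_n\|_{\mathcal H}\le C\|f\|_{\mathcal Y},$$

where $y_n$ depends linearly on $f$ and not on $g$. Choose $g\in F$ by

$$\Pi g=-\sum_{j\ge0}\mathcal A^{-j-1}\Pi y_j.$$

Then

$$x_n=\mathcal A^n(1-\Pi)g+\sum_{j<n}\mathcal A^{n-j-1}(1-\Pi)y_j-\sum_{j\ge n}\mathcal A^{n-j-1}\Pi y_j .$$

So $\|x_n\|_{\mathcal H}\le C\|f\|_{\mathcal Y}$. The same bound holds for $g$ in any norm on $F$.

By (P3) and the Cauchy–Schwarz inequality, $|u_n|\le C\|f\|_{\mathcal Y}e^{|z|}$ for $-\frac1{16}\le t\le-\frac1{256}$. For $n=0$ this also holds on $[-1,-\frac1{16}]$, since $g$ is bounded. Undoing the scaling gives

$$|u(z,t)|\le C\|f\|_{\mathcal Y}\,|t|^{\beta/4}\exp\big(|z|/|t|^{1/4}\big).\tag{6}$$

*Step 3: the weighted bound.* Restrict all norms to $[-1,t']$, with $t'<0$. By (P3), $\Theta=\sup\ell^{-\beta}|u|$ is finite. Applying (P1) on the rescaled boxes gives

$$\|u\|_{\mathcal X}\le C(\Theta+\|f\|_{\mathcal Y}),\tag{7}$$

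with $C$ independent of $t'$.

Let $0<\varepsilon<1$. Where $|t|\ge\varepsilon z^4$, (6) gives $|u|\le C_\varepsilon\|f\|_{\mathcal Y}\ell^\beta$.

Where $|t|<\varepsilon z^4$, integrate $u_t$ from $t_0=-\min(1,\varepsilon z^4)$ to $t$. By (6) or the bound on $g$, we have $|u(z,t_0)|\le C_\varepsilon\|f\|_{\mathcal Y}|z|^\beta$. The interval has length at most $\varepsilon z^4$, and $|u_t|\le C\|u\|_{\mathcal X}|z|^{\beta-4}$ on it. Altogether,

$$\Theta\le C_\varepsilon\|f\|_{\mathcal Y}+C\varepsilon\|u\|_{\mathcal X}.$$

For small $\varepsilon$, this and (7) give $\|u\|_{\mathcal X}\le C\|f\|_{\mathcal Y}$. Now let $t'\uparrow0$. ∎

Fix such a $\beta$, and put $N=\dim F$.

## 4. Proof of Theorem 2

### 4.1 A scalar equation on a fixed surface

After a dilation, $\Sigma_0$ contains the cone $\{r=\alpha|z|,\ |z|\le6\}$. Replace this piece by the abstract cylinder $[-6,6]\times S^1$. This gives a smooth sphere or torus $M$, and a map $X_0:M\to\Sigma_0$ that collapses the circle $z=0$. Conditions on $|z|$ always refer to this cylinder, and we write $M_\rho=M\setminus\{|z|<\rho\}$. All functions and cutoffs below are symmetric.

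The radial unit vector $e_r$ is transversal to both halves of the cone, and points to the same side of $\Sigma_0$ on both. Interpolate it with the unit normal on that side. This gives a smooth symmetric field $\mathbf e:M\to\mathbb R^3$, equal to $e_r$ on $|z|\le5$ and transversal to $\Sigma_0\setminus\{0\}$.

Up to tangential reparametrisation, the surfaces $X_0+h\,\mathbf e$ move by surface diffusion exactly when

$$h_t=\mathcal G[h]:=-\Delta H/\langle\mathbf e,\nu\rangle .\tag{8}$$

On $|z|\le5$, this is (1) for $r=\alpha|z|+h$. On $M_1$, for $h$ small in $C^1$, it is a smooth quasilinear equation whose linearisation has principal part $-\frac12\Delta^2$.

Let $\chi$ be a cutoff equal to $1$ on $|z|\le4$ and to $0$ on $M_5$. Set

$$\bar h=\chi\,(R-\alpha|z|)+(1-\chi)\,t\,\mathcal G[0].$$

For small $|t|>0$, the surface $X_0+\bar h\,\mathbf e$ is smooth. The error $f_0=\mathcal G[\bar h]-\bar h_t$ vanishes on $|z|\le4$. By Theorem 1 it is smooth up to $t=0$. It vanishes at $t=0$, because then $\bar h=0$ and $\bar h_t=\mathcal G[0]$ on $M_1$.

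Writing $h=\bar h+u$ turns (8) into

$$Pu=f_0+\mathcal N(u),\qquad P=\partial_t-D\mathcal G[\bar h],\tag{9}$$

where $\mathcal N(0)=0$ and $D\mathcal N(0)=0$. On $|z|\le4$, this $P$ is the operator of §3.

Define $\mathcal X$ and $\mathcal Y$ on $M\times[-T,0)$ by using the boxes of §3 with $|z_0|\le3$, and adding the ordinary norms $|\cdot|_{9/2}$ and $|\cdot|_{1/2}$ on $M_1$. Until §4.4, all constants are independent of small $T$. The map $P:\mathcal X\to\mathcal Y$ is bounded, and

$$\|f_0\|_{\mathcal Y}\le CT^{7/8}.$$

The map $\mathcal N$ is smooth from a fixed ball in $\mathcal X$ to $\mathcal Y$, with $\|D^2\mathcal N\|\le C$. On $M_1$ this is the smoothness of composition with a smooth function in Hölder spaces. On a rescaled box, homogeneity shows that $\ell_0^3\mathcal N(u)$ is the Taylor remainder of $\mathcal F$ at $R/\ell_0$, evaluated on $u/\ell_0$. Since $|u/\ell_0|^*_{9/2,Q}\le\ell_0^{\beta-1}\|u\|_{\mathcal X}$, the box contributes at most

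$$C\ell_0^{4-\beta}\,\ell_0^{-3}\,\ell_0^{2(\beta-1)}=C\ell_0^{\beta-1}\le C$$

to $\|D^2\mathcal N\|$. Higher derivatives are bounded in the same way.

### 4.2 A right inverse on $M$

**Lemma 8.** *For small $T$, the operator $P:\mathcal X\to\mathcal Y$ has a linear right inverse $\mathcal S$, with $\|\mathcal S\|\le C$ and $(\mathcal Sf)(\cdot,-T)\in F_T$.*

*Proof.* Choose three cutoffs:

- $\eta=1$ on $|z|\le1$, and $\eta=0$ on $M_2$;
- $\chi_1=1$ on $|z|\le2$, and $\chi_1=0$ on $M_3$;
- $\chi_2=1$ on $M_1$, and $\chi_2=0$ on $|z|\le\frac12$.

Let $u_1$ solve $Pu_1=\eta f$ on the line, by Proposition 7. Interpolate $P$ inside $|z|<\frac12$ with a fixed symmetric biharmonic heat operator. This gives a uniformly parabolic operator $\tilde P$ on $M$, smooth up to $t=0$ and equal to $P$ on $M_{1/2}$. Let $u_2$ solve $\tilde Pu_2=(1-\eta)f$ with zero initial value, by (P1).

The map $\mathcal S_0f=\chi_1u_1+\chi_2u_2$ is bounded. For small $T$ its initial values lie in $F_T$. Moreover

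$$P\mathcal S_0f=f+[P,\chi_1]u_1+[P,\chi_2]u_2 .$$

The commutators have order three and are supported in $\frac12\le|z|\le3$. There the weighted and ordinary norms are equivalent, and $u_i(\cdot,-T)=0$. The time seminorms in $|u_i|_{9/2}$ therefore give

$$\sum_{j\le3}|\partial_z^ju_i|_{1/2}\le CT^{1/8}|u_i|_{9/2}$$

on this set. Thus $\|P\mathcal S_0-1\|\le CT^{1/8}$, and we take $\mathcal S=\mathcal S_0(P\mathcal S_0)^{-1}$. ∎

### 4.3 The manifold of initial data

Let $B$ be the space of symmetric $C^{4,1/2}$ functions on $M$ that vanish on the waist circle. We identify small $g\in B$ with the surface $X_0+(\bar h(-T)+g)\mathbf e$. Its waist radius is $A_0$. Note that $F_T\subset B$.

Let $\vartheta$ be a smooth function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Extend $g$ in time by $\mathcal Ig=\vartheta(\ell^4/T)\,g$ on the cylinder, and by $\mathcal Ig=g$ elsewhere. Then $\mathcal Ig(\cdot,-T)=g$. Put $\|g\|_B=\|\mathcal Ig\|_{\mathcal X}$. For each $T$, this norm is equivalent to the $C^{4,1/2}$ norm.

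With $u=\mathcal Ig+\mathcal Sf$, equation (9) becomes

$$f=f_0-P\mathcal Ig+\mathcal N(\mathcal Ig+\mathcal Sf).$$

Fix a small $\varepsilon>0$, and then take $T$ small. For $\|g\|_B<\varepsilon$, the right side is a contraction of a ball of radius $C\varepsilon$ in $\mathcal Y$. We obtain a solution $u_g$ of (9), depending smoothly on $g$, with

$$\|u_g\|_{\mathcal X}\le C(T^{7/8}+\|g\|_B),\qquad \|D_gu_g\|\le C.\tag{10}$$

Its initial value is $g+k(g)$, where $k(g)\in F_T$.

Let $B'$ be the orthogonal complement of $F_T$ in $B$, for a fixed $L^2$ inner product on $M$. The graph

$$\mathcal M'=\{g+k(g):\ g\in B',\ \|g\|_B<\varepsilon\}$$

is a smooth submanifold of codimension $N$ in $B$.

It remains to fix the volume. Let $v(g)$ be the volume enclosed by the surface $g+k(g)$. Choose a smooth bump $b\ge0$, not identically zero, supported in $M_5$. Then $b\in B'$ and $\|b\|_B\le C$. With $\nu$ the outward normal,

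$$Dv(g)b=\int\big(b+Dk(g)b\big)\langle\mathbf e,\nu\rangle\,d\mathrm{Area}.$$

The contribution of $b$ is bounded away from zero. The function $Dk(g)b$ is bounded by (10) and supported in $|z|\le CT^{1/4}$, so its contribution tends to zero with $T$. Hence $|Dv(g)b|\ge c$ for $\|g\|_B<\varepsilon$. Also $v(0)\to\operatorname{Vol}(\Sigma_0)$ as $T\to0$.

For small $T$ and each sufficiently small $g_0\in B'$, the line $g_0+\mathbb Rb$ therefore contains a point $g$ with $\|g\|_B<\varepsilon$ and $v(g)=\operatorname{Vol}(\Sigma_0)$. So $\mathcal M'$ meets the hypersurface $\{\operatorname{Vol}=\operatorname{Vol}(\Sigma_0)\}$, and does so transversally. The intersection $\mathcal M$ has codimension $N$ in that hypersurface.

Smooth $g_0$ give smooth initial surfaces, because $b$ and the elements of $F_T$ are smooth. For these, $u_g$ is smooth on $M\times[-T,0)$ by bootstrapping. After tangential reparametrisation, it gives the unique surface diffusion flow with that initial surface [4].

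### 4.4 Properties of the flows

Constants may now depend on $T$.

**(a)** By (10), on $|z|\le5$ the surface is a graph with $|r-R|\le R/2$. On $M_1$ it is $C^1$-close to the embedding $X_0$. The images of $\{|z|\le1\}$ and $M_5$ are disjoint, since they are uniformly close to their disjoint compact images under $X_0$. So the surface is embedded for $t<0$.

On each $M_\rho$ with $\rho>0$, (10) and bootstrapping bound all derivatives of $u_g$ for $-T/2\le t<0$. This gives smooth convergence away from the origin, including at the poles. The limit is embedded away from the origin, by the same argument as before.

On $|z|\le5$ the axial coordinate is unchanged, and $M_5$ moves only slightly. Hence the two limiting lobes of a dumbbell lie in $\{z>0\}$ and $\{z<0\}$, apart from the origin. For a torus, $M_5$ stays away from the axis. The disc $\{z=0,\ r<A(t)\}$ spans the central hole and shrinks to the origin.

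**(b)** On $|z|\le3$ we have $r=R+u_g$. By (10), $|\partial_z^ju_g|\le C\varepsilon\ell^{\beta-j}$ for $j\le4$, with $C$ independent of $T$ and $\varepsilon$. Since $R_{zz}(0,t)=U''(0)/a$, the waist is a strict local minimum for small $\varepsilon$.

For $t\ge-T/2$ and $|z|\le2$, bootstrapping on the rescaled boxes bounds all derivatives of $r/\ell_0$. The difference of two solutions of (1) satisfies a homogeneous linear parabolic equation, and here its rescaled coefficients have bounded derivatives of every order. Interior estimates for this equation extend the bound on $r-R$ to every $j$.

In particular, $A(t)=a+O(a^\beta)$ and $r(z,0)=\alpha|z|+O(|z|^\beta)$. Also

$$a^{-1}r(a\zeta,t)-U(\zeta)=O(a^{\beta-1})$$

in every $C^j$ norm on compact sets. Since $\beta>1$, the three limits in (b) follow. The azimuthal curvature at the waist has magnitude $1/A(t)\to\infty$, so $t=0$ is the maximal time.

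**(c)** By (10), $\|u_g-u_{\tilde g}\|_{\mathcal X}\le C\|g-\tilde g\|_B\le Cd$. The linear equation for $r-\tilde r$ then gives the estimate at equal times for every $j$, as in (b).

For equal waist radii, note from (10) that $-\tilde A'$ is comparable to $\tilde A^{-3}$. If $\tilde A(\tilde t)=A(t)$, then $|t|$ and $|\tilde t|$ are both comparable to $A^4$, and

$$|\tilde A(t)-\tilde A(\tilde t)|=|\tilde A(t)-A(t)|\le CdA^\beta .$$

Hence $|t-\tilde t|\le CdA^{\beta+3}$. We also have $|\partial_t\partial_z^j\tilde r|\le C_j\ell^{-3-j}$ and $A\le C\ell$. So replacing $t$ by $\tilde t$ changes $\partial_z^j\tilde r$ by at most $C_jd\,\ell^{\beta-j}$. This completes the proof of Theorem 2. ∎

## References

1. A. J. Bernoff, A. L. Bertozzi, T. P. Witelski, *Axisymmetric surface diffusion: dynamics and stability of self-similar pinchoff*, J. Stat. Phys. 93 (1998), 725–776.
2. J. Bricmont, A. Kupiainen, G. Lin, *Renormalization group and asymptotics of solutions of nonlinear parabolic equations*, Comm. Pure Appl. Math. 47 (1994), 893–922.
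3. J. Eggers, M. A. Fontelos, *The role of self-similarity in singularities of PDE's*, arXiv:0812.1339.
4. J. Escher, U. F. Mayer, G. Simonett, *The surface diffusion flow for immersed hypersurfaces*, SIAM J. Math. Anal. 29 (1998), 1419–1433.
5. A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.
6. T.-K. Lee, X. Zhao, *Closed mean curvature flows with asymptotically conical singularities*, preprint, 2024.
7. C. Miranda, *Un'osservazione su un teorema di Brouwer*, Boll. Un. Mat. Ital. (2) 3 (1940), 5–7.
8. F. A. Nichols, W. W. Mullins, *Morphological changes of a surface of revolution due to capillarity-induced surface diffusion*, J. Appl. Phys. 36 (1965), 1826–1835.
9. OpenAI, *A finite-time singularity of Calabi flow on projective space*, preprint, 24 September 2026, github.com/openai/math.
10. V. A. Solonnikov, *On boundary value problems for linear parabolic systems of differential equations of general form*, Trudy Mat. Inst. Steklov. 83 (1965).
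11. M. Stolarski, *Closed Ricci flows with singularities modeled on asymptotically conical shrinkers*, arXiv:2202.03386.
12. T. Ważewski, *Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires*, Ann. Soc. Polon. Math. 20 (1947), 279–313.
13. G. Wheeler, *Pinchoff by surface diffusion*, arXiv:2608.21882, version dated 20 November 2026.
14. H. Wong, M. J. Miksis, P. W. Voorhees, S. H. Davis, *Universal pinch off of rods by capillarity-driven surface diffusion*, Scripta Mater. 39 (1998), 55–60.
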